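\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[letterpaper, top=3cm, bottom=3cm, left=2.7cm, right=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Lrn}{\overline{\mathcal{L}}{}^r_n(\zeta)}
\newcommand{\M}{\overline{\mathcal{M}}}

\title[Rational curves with cyclic action]{A Short Proof of the Permutohedral Correspondence for Rational Curves with Cyclic Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

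\begin{abstract}
Clader, Damiolini, Huang, Li, and Ramadas matched the boundary strata of a moduli space of rational curves with cyclic action to cosets in a complex reflection group and to the faces of a polytopal complex. We give a short proof of their theorem. Both bijections come from one elementary criterion, which is checked by sorting the marked points of a curve or the coordinates of a vector. The moduli space and its local structure are obtained from a fixed locus in a Hassett space.
\end{abstract}

\maketitle

\section{Introduction}

Some moduli spaces of pointed rational curves have a boundary that can be read off from a polytope. The basic example is due to Losev and Manin \cite{LM}: the boundary strata of their space correspond to the faces of the permutohedron, and hence to the cosets in $S_n$ of subgroups generated by adjacent transpositions. Batyrev and Blume \cite{BB} found a counterpart in type $B$, in which the curves carry an involution. In both cases the moduli space is toric, which accounts for the polytope.

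Clader, Damiolini, Huang, Li, and Ramadas \cite{CDHLR} showed that the correspondence survives when the involution is replaced by an automorphism of any order $r$, although the moduli space need no longer be toric. To state their result, fix a generator $\zeta$ of the group $\mu_r$ of $r$th roots of unity. The moduli space $\Lrn$ is recalled in Section~\ref{sec:moduli}, and the polytopal complex $\Delta^r_n \subseteq \CC^n$ that replaces the permutohedron is recalled, with its ``$\Delta$-faces,'' in Section~\ref{sec:complex}. The symmetric group is replaced by the group $S(r,n)$ of $n \times n$ monomial matrices with nonzero entries in $\mu_r$. Put $\T = \{s_0, \ldots, s_{n-1}\}$, where $s_0 = \operatorname{diag}(\zeta, 1, \ldots, 1)$ and, for $i \geq 1$, the matrix $s_i$ exchanges coordinates $i$ and $i+1$. A {\bf $\T$-coset of dimension $d$} is a right coset of a subgroup generated by $d$ distinct elements of $\T$.

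The purpose of this paper is to give a simpler proof of the following.

\begin{thm}[{\cite[Theorem 1.1]{CDHLR}}]
\label{thm:main}
Let $r \geq 2$ and $n \geq 0$. There are bijections
\[ \left\{ \substack{\textstyle\text{boundary strata}\\ \textstyle\text{in } \Lrn}\right\} \longleftrightarrow \left\{ \substack{\textstyle \T\text{-cosets}\\ \textstyle\text{in } S(r,n)}\right\} \longleftrightarrow \left\{ \substack{\textstyle\Delta\text{-faces}\\ \textstyle\text{of }\Delta^r_n}\right\}\]
that preserve dimension, and that preserve inclusion in both directions.
\end{thm}

\begin{remark}
The statement in \cite{CDHLR} leaves $\zeta$ out of the notation, but there too $\zeta$ is fixed and the strata are taken in $\Lrn$; see \cite[Sections 2.2 and 4]{CDHLR}.
\end{remark}

The idea is to use the action of $S(r,n)$ from the start. In both $\Lrn$ and $\Delta^r_n$ there is a base point $o$ at which $n$ faces of codimension one meet, and sorting moves any point to a point that lies on no codimension-one faces but these. Those two facts alone imply that
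\begin{equation}
\label{eq:Phi}
\Phi(F) := \{A \in S(r,n) \mid o \cdot A \in F\}
\end{equation}
identifies faces with $\T$-cosets (Proposition~\ref{prop:criterion}).

\begin{example}
Let $r=3$ and $n=2$. Through the point $o = (1,2)$ of $\Delta^3_2$ pass a segment, with ends $(1,2)$ and $(2,1)$, and a tripod, with ends $(1,2)$, $(\zeta,2)$, and $(\zeta^2,2)$. The map $\Phi$ sends them to $\langle s_1 \rangle$ and $\langle s_0 \rangle$, and their translates are the nine segments and six tripods of the complex. In the moduli space, $o$ is a curve with three spokes, each having an inner and an outer node. The stratum on which the inner nodes persist goes to $\langle s_1 \rangle$, and the stratum on which the outer nodes persist goes to $\langle s_0 \rangle$.
\end{example}

\subsection*{Related work}
The proof in \cite{CDHLR} compares each of the three sets in Theorem~\ref{thm:main} with a fourth, the set of decorated nested chains, and analyzes inclusions separately in each. For the $\Delta$-faces, it obtains dimensions from a product decomposition and inclusions from the face lattice of the permutohedron. It constructs $\Lrn$ as a fiber product and glues the universal automorphism from local pieces. None of these steps is needed here. Nor do we need wonderful compactifications or normal complexes, through which Clader, Damiolini, Li, and Ramadas \cite{CDLR} later explained the correspondence between strata and $\Delta$-faces. The only results we quote are three general facts stated in Section~\ref{subsec:hassett}.

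Several ingredients have earlier sources. From \cite{CDHLR} we take the definitions, the choice of Hassett weights, the block form in Lemma~\ref{lem:stabilizer}, and the use of the triangle inequality in Lemma~\ref{lem:threshold}. Formula \eqref{eq:Phi} appears in \cite[Section 8.2]{CDHLR} as a consequence of the theorem, and the normal crossings property of the boundary is observed, with a different proof sketched, in \cite[Section 3.4]{CDHLR}. Proposition~\ref{prop:criterion} adapts the fundamental-chamber argument that describes a Coxeter complex by cosets \cite{Tits}. For $S(r,n)$, the coset complex is Orlik's Milnor fiber complex \cite{Orlik, ORS}, whose description by decorated subsets can be found in \cite[Section 2.5]{Miller}. Studying curves with a group action through their invariant deformations is also a standard method; see, for example, \cite{BR}.

\subsection*{Plan of the paper}
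Section~\ref{sec:moduli} recalls the moduli problem and Section~\ref{sec:construction} solves it by a fixed locus. Section~\ref{sec:group} proves the criterion, Sections~\ref{sec:strata} and~\ref{sec:complex} verify it for the moduli space and the complex, and Section~\ref{sec:proof} deduces the theorem.

\section{The moduli space}
\label{sec:moduli}

We work over $\CC$, and we write $[n] = \{1, \ldots, n\}$ and $\Z_r = \Z/r\Z$. The following definitions are those of \cite[Section 2]{CDHLR}, written in the normalized coordinate used there.

\begin{definition}
An {\bf $r$-pinwheel curve} of {\bf length} $k \geq 0$ is a nodal curve formed from a central component $C_\bullet = \PP^1$ by attaching, at each point of $\mu_r$, one end of a chain of $k$ projective lines. The chains are called {\bf spokes}. A {\bf stable $(r,n)$-curve of type $\zeta$} is an $r$-pinwheel curve with an automorphism $\sigma$ of order $r$ and smooth marked points $x^\pm, y^\ell, z_i^\ell$ (for $i \in [n]$ and $\ell \in \Z_r$) such that
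\begin{equation}
\label{eq:sigma}
\sigma(x^\pm) = x^\pm, \qquad \sigma(y^\ell) = y^{\ell+1}, \qquad \sigma(z_i^\ell) = z_i^{\ell+1},
\end{equation}
and such that
\begin{itemize}
\item $x^- = 0$ and $x^+ = \infty$ in $C_\bullet$;
\item $y^\ell$ lies on the outermost component of the spoke at $\zeta^\ell$, or $y^\ell = \zeta^\ell$ if $k=0$;
\item no $z$-point equals a $y$-point, and every component of a spoke contains a $z$-point.
\end{itemize}
A {\bf family} of these over a scheme $B$ is a flat proper morphism to $B$, with sections and a $B$-automorphism satisfying \eqref{eq:sigma}, whose geometric fibers are of this form.
\end{definition}

We write $\Lrn$ for the fine moduli space of such families, whose existence is proved in the next section.

\begin{definition}
The {\bf dual graph} of a marked curve has a vertex for each component, an edge for each node, and a labeled leg for each marked point. A {\bf boundary stratum} is the closure in $\Lrn$ of the set of all curves having the same dual graph as a given one.
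\end{definition}

\section{Construction of the moduli space}
\label{sec:construction}

\subsection{Hassett spaces and fixed loci}
\label{subsec:hassett}

Let $\varepsilon = 1/(2nr+4)$. Give each $y^\ell$ weight $1$, each of $x^\pm$ weight $\frac12 + \varepsilon$, and each $z_i^\ell$ weight $\varepsilon$. A nodal tree of projective lines with these smooth marked points is {\bf weighted-stable} if the total weight at each point is at most $1$ and, counting each node with weight $1$, the total weight on each component exceeds $2$. We use the following facts.

\begin{enumerate}[label={\bf(F\arabic*)}]
\item Families of weighted-stable curves have no nontrivial automorphisms, and they have a fine moduli space $\M$, which is a smooth projective variety \cite[Theorem 2.1, in genus zero]{Hassett}.
\item For a set $P$ of markings, let $D_P \subseteq \M$ be the locus of curves having a node that separates $P$ from the other markings. Each nonempty $D_P$ is a smooth divisor. The divisors through a given curve, one for each of its nodes, have local equations with linearly independent differentials \cite[Theorem 3.1]{Ulirsch}.
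\item If $g$ is an automorphism of finite order of a smooth variety $M$, then the fixed subscheme $M^g$ is smooth, with tangent space $(T_pM)^g$ at $p$ \cite[Section 3]{Edixhoven}.
\end{enumerate}
The reference for (F2) describes the loci where the individual nodes persist. These are locally the $D_P$, because distinct nodes of a weighted-stable curve partition the markings differently.

Call the nodes and the $y$-points {\bf heavy}. One $x$-point and all the $z$-points together weigh less than $1$, so on a weighted-stable curve,
\begin{equation}
\label{eq:heavy}
\text{a component with fewer than two heavy points contains both $x^+$ and $x^-$.}
\end{equation}

\subsection{The moduli space as a fixed locus}

Let $g$ be the automorphism of $\M$ that shifts the superscripts of all the markings $y^\ell$ and $z_i^\ell$ by one.

\begin{proposition}
\label{prop:fixed}
The fine moduli space $\Lrn$ exists and is a union of connected components of $\M{}^g$.
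\end{proposition}

\begin{proof}
By (F1), a morphism $B \to \M{}^g$ is the same as a weighted-stable family over $B$ that is isomorphic to its shift, that is, a family with an automorphism $\sigma$ satisfying \eqref{eq:sigma}. Also by (F1), $\sigma$ is unique and $\sigma^r = 1$. The eigenvalue of $\sigma$ on the tangent line at $x^-$ is therefore a locally constant function $\M{}^g \to \mu_r$. Let $L$ be the open and closed subscheme on which it equals $\zeta$. Every stable $(r,n)$-curve of type $\zeta$ is weighted-stable and has eigenvalue $\zeta$, so it remains to show that every geometric point $C$ of $L$ is such a curve.

Let $C_\bullet$ be the component containing $x^-$, with a coordinate in which $x^- = 0$ and $\sigma$ is multiplication by $\zeta$. The rest of $C$ consists of trees attached to $C_\bullet$, and by \eqref{eq:heavy} every leaf (outermost component) of such a tree contains a $y$-point. Thus each heavy point of $C_\bullet$ is a $y$-point or leads to one, and so these heavy points form a single $\sigma$-orbit. If there were only one, then \eqref{eq:heavy} would give $\sigma$ three distinct fixed points on $C_\bullet$, which is impossible. After rescaling, then, the orbit is $\mu_r$, and $\zeta^\ell$ equals or leads to $y^\ell$.

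Each attached tree now contains just one $y$-point, so it is a chain ending at that point. These chains are permuted cyclically by $\sigma$, so they have equal length and contain no fixed point, which forces $x^+ = \infty$. Finally, each of their components has exactly two heavy points, so by stability it contains a $z$-point.
\end{proof}

In what follows, the nodes of the $y^0$-spoke include the one that joins it to $C_\bullet$.

\begin{lemma}
\label{lem:transverse}
The space $\Lrn$ is smooth. If $C \in \Lrn$, and if $f_1, \ldots, f_k$ are local equations for the divisors of $\M$ given by the nodes of the $y^0$-spoke of $C$, then $f_1, \ldots, f_k$ restrict to part of a system of local coordinates on $\Lrn$ at $C$.
\end{lemma}

\begin{proof}
By (F3), $\Lrn$ is smooth with tangent space $V^g$ at $C$, where $V = T_C\M$. Suppose that $\sum_i c_i \, df_i$ vanishes on $V^g$. Evaluating it on the invariant vectors $\sum_{\ell \in \Z_r} g^\ell v$, for $v \in V$, shows that
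\[\sum_{i, \ell} c_i \, d(f_i \circ g^\ell) = 0 \quad \text{on } V.\]
But the functions $f_i \circ g^\ell$ are local equations for the divisors given by the $rk$ distinct nodes of $C$. By (F2), every $c_i$ is zero.
\end{proof}

\section{Combinatorics of the complex reflection group}
\label{sec:group}

The group $G := S(r,n)$ acts on row vectors on the right.

\begin{definition}
A {\bf decorated subset} is a nonzero vector $u \in (\mu_r \cup \{0\})^n$, and its {\bf size} is the number of its nonzero entries. The {\bf standard} decorated subsets are
\[\omega_j := (\underbrace{0, \ldots, 0}_{j}, \underbrace{1, \ldots, 1}_{n-j}), \qquad 0 \leq j \leq n-1.\]
\end{definition}

The pair $(I,a)$ of \cite{CDHLR} corresponds to the vector with support $I$ and entries $u_i = \zeta^{-a(i)}$. Note that $G$ preserves size, and that each size occurs once among the $\omega_j$.

For $J \subseteq \{0, \ldots, n-1\}$, set $G_J := \langle s_j \mid j \notin J \rangle$. The $\T$-cosets are the sets $G_J B$ with $B \in G$.

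\begin{lemma}
\label{lem:stabilizer}
The group $G_J$ consists of the $A \in G$ that fix $\omega_j$ for all $j \in J$. Moreover, $s_j \in G_J$ if and only if $j \notin J$, so $G_J B$ has the well-defined dimension $n - |J|$.
\end{lemma}

\begin{proof}
The generator $s_i$ fixes $\omega_j$ if and only if $i \neq j$. This gives one inclusion and the second assertion.

Conversely, let $A$ fix $\omega_j$ for all $j \in J$. Divide $[n]$ into intervals by cutting after position $j$ for each $j \in J$, so that the first interval is empty exactly when $0 \in J$. Taking differences of the $\omega_j$, we see that $A$ fixes the indicator vector of every interval but the first. Hence $A$ is block-diagonal, and all its blocks but the first are permutation matrices. The group $G_J$ contains the adjacent transpositions within each interval, and thus all permutations of each interval. If the first interval is nonempty, then $G_J$ also contains $s_0$, whose conjugates rescale each coordinate in that interval. So $A \in G_J$.
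\end{proof}

The next definition describes what the moduli space and the complex have in common.

\begin{definition}
Let $X$ be a set with a right $G$-action. A {\bf system of facets} on $X$ is a choice of a subset $X_u \subseteq X$ for each decorated subset $u$, such that $X_u \cdot A = X_{uA}$ for all $A \in G$ and
\begin{enumerate}[label={\bf(\Alph*)}]
\item every $G$-orbit contains a point that lies in $X_u$ only for standard $u$;
\item some point $o \in X$ lies in $X_u$ for all standard $u$.
\end{enumerate}
A {\bf face} is a nonempty intersection of sets $X_u$, where $X$ itself counts as the empty intersection. We write $X_J := \bigcap_{j \in J} X_{\omega_j}$.
\end{definition}

\begin{proposition}
\label{prop:criterion}
For any system of facets, the faces are the sets $X_J \cdot B$ with $B \in G$. The map $\Phi$ of \eqref{eq:Phi} sends $X_J \cdot B$ to $G_J B$, and it is an isomorphism from the poset of faces to the poset of $\T$-cosets.
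\end{proposition}

\begin{proof}
Applying (A) to a point of a face shows that the face is a translate of some $X_J$, and (B) shows that every $X_J$ is nonempty.

By (A), no point lies in $X_u$ for more than $n$ values of $u$. Thus $o \in X_u$ if and only if $u$ is standard, and therefore
\[o \cdot A \in X_{\omega_j} \iff \omega_j A^{-1} \text{ is standard} \iff \omega_j A^{-1} = \omega_j.\]
Lemma~\ref{lem:stabilizer} now gives $\Phi(X_J) = G_J$. By its definition, $\Phi$ commutes with the action of $G$ and preserves inclusion. In particular, $\Phi(X_J \cdot B) = G_J B$, and $\Phi$ maps onto the $\T$-cosets.

It remains to show that $\Phi(F) \subseteq \Phi(F')$ implies $F \subseteq F'$, which also gives injectivity. After translating both faces, we may take $F = X_J$ and $F' = X_{J'} \cdot B$, so that $G_J \subseteq G_{J'}B$. The latter coset then contains the identity, so $B \in G_{J'}$ and $F' = X_{J'}$. By Lemma~\ref{lem:stabilizer}, the inclusion $G_J \subseteq G_{J'}$ gives $J' \subseteq J$, and hence $F \subseteq F'$.
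\end{proof}

\section{Combinatorics of the boundary strata}
\label{sec:strata}

In this section, $X = \Lrn$. Label the marked point $z_i^\ell$ by the vector $\zeta^{-\ell} e_i$, where $e_1, \ldots, e_n$ is the standard basis of $\CC^n$. The group $G$ permutes these vectors and commutes with multiplication by $\zeta$. It therefore acts on $X$: the curve $C \cdot A$ is obtained from $C$ by replacing each label $v$ by $vA$.

\begin{definition}
For a node $q$ of the $y^0$-spoke of $C$, let $u(q)$ be the sum of the labels of the $z$-points that $q$ separates from $C_\bullet$. Let $X_u$ be the set of curves having such a node $q$ with $u(q) = u$.
\end{definition}

A spoke contains at most one point of each $\sigma$-orbit, and each of its components contains a $z$-point. So the $u(q)$ are decorated subsets, and their sizes strictly increase toward the center.

\begin{proposition}
\label{prop:strata}
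The sets $X_u$ form a system of facets on $\Lrn$. Its faces are the boundary strata, and $X_J \cdot B$ has dimension $n - |J|$.
\end{proposition}

\begin{proof}
Relabeling by $A$ replaces $u(q)$ by $u(q)A$, so $X_u \cdot A = X_{uA}$. For (A), list the $n$ orbits of $z$-points of a curve $C$ in weakly increasing order of distance from $C_\bullet$ in the dual graph. From the $m$th orbit, choose a point on $C_\bullet$ or on the $y^0$-spoke, and let its label be the $m$th row of a matrix $B \in G$. Each $u(q)$ is the sum of the last $n-j$ rows of $B$ for some $j$, so it equals $\omega_j B$. Thus $C \cdot B^{-1}$ is the required point. For (B), let $o$ be a curve of length $n$ with $z_i^0$ on the $i$th component of the $y^0$-spoke, counting outward.

Next, the set $U(C) := \{u \mid C \in X_u\}$ carries the same information as the dual graph of $C$. Indeed, it is defined from the graph. Conversely, order it by size. Its first element and its successive differences give the $z$-points on the components of the $y^0$-spoke, $\sigma$ gives those on the other spokes, and the remaining $z$-points lie on $C_\bullet$.

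Finally, $X_u = X \cap D_P$, where $P$ consists of $y^0$ and the markings labeled $u_i e_i$ with $u_i \neq 0$. So the $X_u$ are closed and, by Lemma~\ref{lem:transverse}, those passing through any given point are distinct coordinate hyperplanes near that point. It follows that, for any set $U$ of decorated subsets,
\[\bigcap_{u \in U} X_u = \overline{\{C \mid U(C) = U\}},\]
and that this set has pure codimension $|U|$ when it is nonempty. Hence the faces are exactly the boundary strata, and $X_J \cdot B$ has codimension $|J|$. The case $U = \emptyset$ shows that the smooth curves form a dense open set. Setting $z_i^\ell = \zeta^\ell p_i$ gives a bijective morphism from $(\PP^1 \setminus \mu_r)^n$ onto this set, so $X$ is irreducible of dimension $n$.
\end{proof}

\section{Combinatorics of the permutohedral complex}
\label{sec:complex}

Let $\Y = \R_{\geq 0} \cdot \mu_r \subseteq \CC$, and let $\delta_k$ be the sum of the $k$ largest elements of $[n]$, with $\delta_0 = 0$.

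\begin{definition}[{\cite[Section 7]{CDHLR}}]
The {\bf permutohedral complex} is
\[\Delta^r_n := \Big\{x \in \Y^n \;\Big|\; \sum_{i \in I} |x_i| \leq \delta_{|I|} \text{ for all } I \subseteq [n]\Big\}.\]
Its {\bf $\Delta$-faces} are $\Delta^r_n$ itself and the nonempty intersections of the sets
\[X_u := \Big\{x \in \Delta^r_n \;\Big|\; \sum_{i} \overline{u_i}\, x_i = \delta_k\Big\},\]
where $u$ is a decorated subset and $k$ is its size.
\end{definition}

In this section, $X = \Delta^r_n$. The set $\Y^n$ is the union of the orthants $\R^n_{\geq 0} \cdot D$, for diagonal $D \in G$. A $\Delta$-face meets each orthant in a convex polytope, and its dimension is the largest dimension of these polytopes.

The main point is that a decorated subset $u$ can be recovered from its size and any one point of $X_u$.

\begin{lemma}
\label{lem:threshold}
Let $u$ have size $k$, and let $x \in X_u$. Then
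\[u_i = \begin{cases} x_i/|x_i| & \text{if } |x_i| > n-k,\\ 0 & \text{otherwise.}\end{cases}\]
\end{lemma}

\begin{proof}
Let $I$ be the support of $u$. Since
\[\delta_k = \sum_{i \in I} \operatorname{Re}(\overline{u_i}\, x_i) \leq \sum_{i \in I} |x_i| \leq \delta_k,\]
we have $\sum_{i \in I} |x_i| = \delta_k$, and $x_i = u_i |x_i|$ for $i \in I$. If $i \in I$, the defining inequality for $I \setminus \{i\}$ gives $|x_i| \geq \delta_k - \delta_{k-1} = n-k+1$. If $i \notin I$, the one for $I \cup \{i\}$ gives $|x_i| \leq \delta_{k+1} - \delta_k = n-k$.
\end{proof}

\begin{proposition}
\label{prop:complex}
The sets $X_u$ form a system of facets on $\Delta^r_n$. Its faces are the $\Delta$-faces, and $X_J \cdot B$ has dimension $n - |J|$.
\end{proposition}

\begin{proof}
The matrices in $G$ are unitary and preserve $\Delta^r_n$, so $X_u \cdot A = X_{uA}$. Every orbit contains a real point with $0 \leq x_1 \leq \cdots \leq x_n$, and by Lemma~\ref{lem:threshold} such a point lies in $X_u$ only for standard $u$. This is (A), and (B) holds with $o = (1, 2, \ldots, n)$. The faces are the $\Delta$-faces by definition.

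Since $G$ permutes the orthants linearly, it suffices to find the dimension of $X_J$. If $X_J$ meets $\R^n_{\geq 0} \cdot D$, then Lemma~\ref{lem:threshold} shows that $D$ fixes $\omega_j$ for each $j \in J$. The intersection is then $Q \cdot D$, where $Q := X_J \cap \R^n_{\geq 0}$, so we need only the dimension of the polytope $Q$. We compute it near $o \in Q$. This point has positive coordinates, and the only nonempty sets $I$ whose inequalities are tight at $o$ are the sets $\{j+1, \ldots, n\}$. The corresponding functions
\[t_j := \delta_{n-j} - (x_{j+1} + \cdots + x_n), \qquad 0 \leq j \leq n-1,\]
are affine coordinates on $\R^n$ centered at $o$. Near $o$, then, $Q$ is defined by $t_j = 0$ for $j \in J$ and $t_j \geq 0$ for $j \notin J$, so it has dimension $n - |J|$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:strata} and~\ref{prop:complex}, the boundary strata and the $\Delta$-faces are the faces of two systems of facets. In each case, Proposition~\ref{prop:criterion} shows that $X_J \cdot B \mapsto G_J B$ is an isomorphism onto the poset of $\T$-cosets. Both $X_J \cdot B$ and $G_J B$ have dimension $n - |J|$.
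\end{proof}

\begin{remark}
The bijections are given by \eqref{eq:Phi}, so they are $S(r,n)$-equivariant. Comparing with \cite[Section 8.2]{CDHLR} shows that they are the same bijections as in that paper. In particular, the compatibility with product decompositions shown in \cite[Section 8.1]{CDHLR}, which is not part of Theorem~\ref{thm:main} and was not used above, applies to them.
\end{remark}

\end{document}
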